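\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\newtheorem{ejem}[teor]{Example}
\newtheorem{rema}[teor]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dem}{\noindent{\bf Proof: }}

\begin{document}

\title{{\bf On closed geodesics of compact Lorentzian manifolds: a Lyusternik--Fet theorem for almost every metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that closed timelike curves force closed spacelike geodesics. For almost every member of an increasing family of Lorentzian metrics on a compact manifold, such a geodesic exists if: (1) a closed timelike curve can be moved along timelike curves to a point, or to a closed timelike curve with the opposite time orientation; or (2) the manifold is not aspherical (for instance, it is simply connected) and a closed timelike curve through each point can be chosen smoothly. Both hypotheses are conformally invariant and $C^0$-open, and the $C^\infty$-generic metric satisfying either of them has a closed geodesic. No symmetry, splitting, completeness or curvature bound is assumed. As an application, a compact spacetime with a timelike conformal vector field has a closed geodesic for almost every value of the speed of light.
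\end{abstract}

\section{Introduction}\label{s1}

This paper develops a minimax method for closed geodesics of compact Lorentzian manifolds whose only input is causal and topological (Theorems \ref{t1} and \ref{t2}). It is then applied to conformally stationary spacetimes and to generic metrics (Theorem \ref{t3}, Corollary \ref{c1}). A {\em closed geodesic} will always be non-constant and periodic, and CTC stands for closed timelike curve.

Lyusternik and Fet \cite{LF} proved that every compact Riemannian manifold has a closed geodesic. The Lorentzian question (see \cite{Ga2}, \cite[Remark 5.1]{Sa}, \cite{BM}) is harder, because the energy is unbounded in both directions, its critical points have infinite index, and the Palais--Smale condition fails. Tipler \cite{Ti}, Galloway \cite{Ga1}, Guediri \cite{Gu} and S\'anchez \cite{Sa} found closed timelike geodesics by maximizing length, under hypotheses which provide a bound for it. In particular, \cite{Sa} covers every compact conformally static spacetime, and asks about the stationary ones, which can be simply connected. Flores, Javaloyes and Piccione \cite{FJP} showed that these have closed geodesics which are orbits of Killing fields; this argument is lost after a general conformal change or perturbation. Closed spacelike geodesics were obtained on products with spacelike slices by Masiello \cite{Ma} and by Antonacci and Sampalmieri \cite{AS}, and surfaces were settled by Galloway \cite{Ga2} and Suhr \cite{Su}. Finally, Allout, Belkacem and Zeghib \cite{ABZ} constructed compact Lorentzian manifolds with no closed geodesic (see \cite{AC} for later work).

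After \cite{ABZ}, the natural question is whether closed geodesics exist for {\em most} metrics. We use the following notion. An {\em increasing family} on $M$ is a smooth family $(g_s)_{s\in J}$ of Lorentzian metrics, with $J\subset\R$ an open interval, such that $\partial_sg_s$ is positive definite. One example is $g+s\,g_R$, with $g_R$ Riemannian and $|s|$ small. Another comes from a unit timelike vector field $T$, with dual one-form $T^\flat$, by changing the speed of light measured by $T$:
\begin{equation}\label{egc}
g^c=g-(c^2-1)\,T^\flat\otimes T^\flat ,\qquad c>0 .
\end{equation}
The family $g_s=s\,g^{1/s}$ is increasing, and $g_s$ has the same geodesics as $g^{1/s}$.

\smallskip
\noindent The paper is organized as follows.

Section \ref{s2} contains a finite-dimensional model of the loop space, and a minimax principle which needs no Palais--Smale condition.

In Section \ref{s3} we prove the basic existence theorem. Put $S^1=\R/\Z$. A {\em reversing cylinder} is a smooth map $h(\tau,r)$ from $S^1\times[0,1]$ to $M$, not necessarily an immersion, such that:
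\begin{itemize}\itemsep 0pt
\item $\partial_rh$ is timelike everywhere;
\item $h(\cdot,1)$ is a CTC;
\item $h(\cdot,0)$ is either constant, or a CTC with time orientation opposite to that of $h(\cdot,1)$.
\end{itemize}

\begin{teor}\label{t1}
Let $(g_s)_{s\in J}$ be an increasing family on a compact manifold. For almost every $s\in J$, each free homotopy class which contains the loops of a reversing cylinder of $g_s$ also contains a closed spacelike geodesic of $g_s$.
\end{teor}
Nothing is required of the metric away from the cylinder. In dimension at least three, any Lorentzian metric acquires a reversing cylinder when its cones are widened enough (Example \ref{ex1}).

In Section \ref{s4} we obtain the Lyusternik--Fet theorem. Call $(M,g)$ {\em coherently vicious} if there is a smooth map $u:M\times S^1\to M$ such that each $u(p,\cdot)$ is a future-directed CTC with $u(p,0)=p$. This holds whenever the orbits of some circle action are timelike, and the action need not preserve the metric or its cones. Thus it holds for every metric on an odd-dimensional sphere with timelike Hopf circles. By the argument of \cite[Section 3]{Sa}, it also holds on a $C^0$-neighborhood of any metric on a compact manifold with a timelike conformal vector field.

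\begin{teor}\label{t2}
Let $(g_s)_{s\in J}$ be an increasing family of coherently vicious metrics on a compact manifold $M$. For almost every $s\in J$:

(1) If $M$ is not aspherical (in particular, if $\pi_1(M)$ is finite), then $g_s$ has a contractible closed spacelike geodesic.

(2) There is a closed spacelike geodesic of $g_s$ in each free homotopy class which contains CTCs of both time orientations, and in each non-trivial class which contains no CTC.
\end{teor}

Section \ref{s5} gives two applications. The first one has no topological hypothesis.

\begin{teor}\label{t3}
Let $(M,g)$ be a compact Lorentzian manifold with a timelike conformal vector field $K$, and define $g^c$ by (\ref{egc}) with $T$ proportional to $K$. There is $c_0\in[0,\infty]$, depending only on $K$ and the conformal class of $g$, and equal to $0$ if $\pi_1(M)$ is finite, such that:

(1) For every $c<c_0$, the metric $g^c$ has a closed timelike geodesic.

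(2) For almost every $c>c_0$, the metric $g^c$ has a closed spacelike geodesic in every free homotopy class, the trivial one included.

\noindent Moreover, in any increasing family with $g_0=g$, the metric $g_s$ has a closed timelike or spacelike geodesic for almost every $s$ near $0$.
\end{teor}

\begin{coro}\label{c1}
Let $M$ be compact. Let ${\cal U}$ be the $C^0$-open set formed by the Lorentzian metrics with a reversing cylinder and, if $M$ is not aspherical, also by the coherently vicious ones. The metrics with a nondegenerate closed spacelike geodesic form an open and dense subset of ${\cal U}$ in the $C^\infty$ topology.
\end{coro}

Several ideas come from elsewhere. Compactness for almost every parameter is Struwe's monotonicity method \cite{St}, combined with Fatou's lemma for a sequence of approximations, as in \cite{CZ}. Theorem \ref{t1} is analogous to the mountain pass below Ma\~n\'e's critical value for convex Lagrangians \cite{Co}, and $c_0$ plays the role of that value. Timelike variations serve as the negative directions of a saddle in the work on split metrics \cite{BFM}, \cite{AS}. The new step is to build that saddle, and to prove that it links, when there is no time coordinate and no spacelike slice.

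\section{Preliminaries. A minimax principle}\label{s2}

Manifolds are connected, without boundary and of dimension $n\geq2$. Metrics are smooth and time-oriented, with signature $(-,+,\dots,+)$. A piecewise smooth timelike loop whose pieces have a common time orientation can be smoothed to a CTC in its free homotopy class, so we call it a CTC too. Note that there are only countably many free homotopy classes.

Let $(g_s)_{s\in J}$ be an increasing family on a compact manifold $M$. The cones become narrower as $s$ grows, and we orient them compatibly. Until the end of Section \ref{s4} we work with three values $s_-<s_0<s_1$ in $J$, and put
$$I=[s_0,s_1],\qquad I^*=[s_-,s_1].$$
Fix an auxiliary Riemannian metric, with norm $|\cdot|$ and distance $d$.

Choose $\varepsilon>0$ so small that, for $d(p,q)<\varepsilon$ and $s\in I^*$, the local inverse $v_s(p,q)=(\exp_p^{g_s})^{-1}(q)$ is defined and smooth in $(s,p,q)$, and the geodesic $\gamma_s:[0,1]\to M$ with this initial velocity satisfies $d(p,q)/2\leq|\gamma_s'|\leq2d(p,q)$. Put
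$$Q_s(p,q)=g_s(v_s,v_s)=\int_0^1g_s(\gamma_s',\gamma_s')\,d\tau .$$
Since $\gamma_s$ is critical for the energy with fixed endpoints, $\partial_sQ_s=\int_0^1(\partial_sg_s)(\gamma_s',\gamma_s')\,d\tau$. Hence there is $\mu>0$ with
\begin{equation}\label{emu}
\partial_sQ_s\geq\mu\,d^2,\qquad \mu\,|Q_s|\leq d^2\qquad(s\in I^*).
\end{equation}
In place of a time coordinate we use the signed local time separation of the widest metric $g_{s_-}$:
$$
\theta(p,q)=\begin{cases}
\ \ \sqrt{-Q_{s_-}(p,q)}&\mbox{if $v_{s_-}(p,q)$ is timelike and future-directed,}\\
-\sqrt{-Q_{s_-}(p,q)}&\mbox{if $v_{s_-}(p,q)$ is timelike and past-directed,}\\
\ \ 0&\mbox{otherwise.}
\end{cases}
$$
This function is continuous. Finally, fix $\rho>0$ such that $2\rho$ is less than the injectivity radius of the auxiliary metric, and no closed ball of radius $2\rho$ contains a CTC of $g_{s_-}$. Any smaller $\rho$ has the same properties.

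The space of {\em polygons} with $N$ vertices is the open subset
$$P_N=\{x=(x_i)_{i\in\Z/N}:\ d(x_i,x_{i+1})<\varepsilon\ \mbox{ for all } i\}$$
of $M^N$. Each $x\in P_N$ determines a loop $\hat x:S^1\to M$ with $\hat x(i/N)=x_i$, whose edges are short $g_{s_-}$-geodesics. Define
$$S_s(x)=N\sum_iQ_s(x_i,x_{i+1}),\qquad E(x)=N\sum_id(x_i,x_{i+1})^2 .$$
By (\ref{emu}), for $s\leq s'$ in $I^*$,
\begin{equation}\label{emon}
S_{s'}-S_s\geq\mu\,(s'-s)\,E,\qquad \mu\,|S_s|\leq E .
\end{equation}
Write $\theta_i=\theta(x_i,x_{i+1})$, and let $\bar\theta$ be the mean of these $N$ numbers. Put
$$V_N=\Big\{\xi\in\R^N:\sum_i\xi_i=0\Big\},\qquad \Theta:P_N\to V_N,\quad\Theta(x)=(\theta_i-\bar\theta)_i .$$

\begin{lema}\label{l1}
Let $x\in P_N$, $s\in I$ and $\nu=\mu(s_0-s_-)$.

(1) If $x$ is a critical point of $S_s$ and $S_s(x)>0$, then $g_s$ has a closed spacelike geodesic freely homotopic to $\hat x$.

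(2) If $E(x)\leq\rho^2$, then $\hat x$ lies in the closed ball of radius $2\rho$ about $x_0$.

(3) Suppose $\Theta(x)=0$. If $\bar\theta\neq0$, then $\hat x$ is a CTC of $g_{s_-}$ and $E(x)>\rho^2$. If $\bar\theta=0$, then $S_s(x)\geq\nu E(x)$.
\end{lema}
\dem (1) Join the vertices by short $g_s$-geodesics, each one run in time $1/N$. By the first variation formula, the resulting loop $\gamma$ has no jumps of velocity. So it is a periodic geodesic, with $g_s(\gamma',\gamma')=S_s(x)>0$. Moving the parameter from $s$ to $s_-$ deforms it into $\hat x$.

(2) The length of $\hat x$ is at most $2\sum_id(x_i,x_{i+1})\leq2\sqrt{E(x)}$.

(3) All the $\theta_i$ equal $\bar\theta$. If $\bar\theta\neq0$, the edges are timelike with a common time orientation, and (2) gives $E(x)>\rho^2$. If $\bar\theta=0$, no edge is timelike. Then $S_{s_-}(x)\geq0$, and (\ref{emon}) applies. $\square$

\begin{prop}\label{p1}
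Let $\alpha$ be a free homotopy class, and $a,b>0$. Suppose that for each large $N$ we have a compact space $X_N$, a closed subset $\partial X_N$, and a continuous map $\Phi_N:X_N\to P_N$ whose loops lie in $\alpha$, such that for all $s\in I$:

(a) $S_s\circ\Phi_N\leq b$ on $X_N$, and $S_s\circ\Phi_N\leq0$ on $\partial X_N$.

(b) $\max S_s\circ\Psi\geq a$ for each $\Psi:X_N\to P_N$ homotopic to $\Phi_N$ relative to $\partial X_N$.

\noindent Then $\alpha$ contains a closed spacelike geodesic of $g_s$ for almost every $s\in I$.
\end{prop}
\dem Let $m_N(s)=\inf_\Psi\max S_s\circ\Psi$, with $\Psi$ as in (b). Each $m_N$ is a non-decreasing function from $I$ to $[a,b]$. So it is differentiable almost everywhere, and $\int_Im_N'\leq b$. By Fatou's lemma, at almost every interior point $s$ of $I$ all the $m_N$ are differentiable and $\liminf_Nm_N'(s)<\infty$.

Fix such an $s$ and a number $D>\liminf_Nm_N'(s)$, and put $R=(D+1)/\mu$. Choose $N$ with $m_N'(s)<D$ and $N\varepsilon^2>R$, and write $m=m_N(s)$. The set
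$${\cal K}=\{x\in P_N:\ \hat x\in\alpha,\ E(x)\leq R\}$$
is compact, because on it $d(x_i,x_{i+1})\leq\sqrt{R/N}<\varepsilon$. By Lemma \ref{l1}(1), it suffices to find a critical point of $S_s$ in ${\cal K}\cap\{S_s=m\}$.

Assume there is none. Take a smooth function $\beta\geq0$ on $P_N$, positive on ${\cal K}\cap\{S_s=m\}$ and with compact support in $\{S_s>0\}$. Let $\psi$ be the time-one map of $-\beta\nabla S_s$, for any Riemannian gradient. Then $S_s\circ\psi\leq S_s$ everywhere, and $S_s\circ\psi<m$ on ${\cal K}\cap\{S_s\leq m\}$. By compactness there is $\delta>0$ with
\begin{equation}\label{edef}
S_s\circ\psi\leq m-\delta\quad\mbox{on}\quad{\cal K}\cap\{S_s\leq m+\delta\}.
\end{equation}
Choose $\sigma>0$ so small that $s+\sigma\in I$, $D\sigma\leq\delta$ and $m_N(s+\sigma)<m+D\sigma$. Then some $\Psi$ as in (b) satisfies $S_{s+\sigma}\circ\Psi\leq m+D\sigma$. If $x$ is in the image of $\Psi$ and $S_s(x)\geq m-\sigma$, then (\ref{emon}) gives
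$$\mu\,\sigma E(x)\leq S_{s+\sigma}(x)-S_s(x)\leq(D+1)\,\sigma .$$
So $x\in{\cal K}$ and $S_s(x)\leq m+\delta$, and (\ref{edef}) applies to $x$. Therefore
$$S_s\circ\psi\circ\Psi\leq m-\min\{\sigma,\delta\}$$
on all of $X_N$. The flow fixes $\Psi(\partial X_N)$ pointwise, so $\psi\circ\Psi$ is again as in (b). This contradicts the definition of $m$. $\square$

\section{Reversing cylinders}\label{s3}

The maps $\Phi_N$ will be built by sliding the vertices of a polygon, independently of each other, along timelike curves. Let $Y$ be a compact manifold, possibly a point. We call a continuous map $w:Y\times S^1\times\R\to M$, written $w_y(\tau,r)$, {\em admissible} if:
\begin{itemize}\itemsep 0pt
\item it is Lipschitz in $\tau$, uniformly in $(y,r)$;
\item the curves $r\mapsto w_y(\tau,r)$ are piecewise smooth, and all their velocities lie in one compact set of future-directed $g_{s_1}$-timelike vectors.
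\end{itemize}

\begin{lema}\label{l2}
For each admissible $w$ there are $\delta,\kappa,C>0$ with the following property. If $p=w_y(\tau,r)$ and $q=w_y(\tau+\eta,r+\zeta)$ with $|\eta|,|\zeta|\leq\delta$, then $d(p,q)<\varepsilon$ and, for $s\in I^*$,
$$Q_s(p,q)\leq C\eta^2-\kappa\zeta^2,\qquad \zeta\,\theta(p,q)\geq\kappa\zeta^2-C\eta^2 .$$
In particular, $\theta(p,q)$ has the sign of $\zeta$ when $\eta=0$.
\end{lema}
\dem We have $d(p,q)=O(|\eta|+|\zeta|)$. So for small $\delta$ we can work in one chart of a fixed finite atlas, with uniform estimates. Choose $\ell>0$ such that $g_s(v,v)\leq-2\ell$ for all the velocities $v=\partial_rw$ and all $s\in I^*$.

Let $U$ be the mean, in coordinates, of the velocity of $w_y(\tau,\cdot)$ between $r$ and $r+\zeta$ (a one-sided velocity if $\zeta=0$). For small $\delta$, the vectors being averaged, regarded as vectors at $p$, are future-directed and satisfy $g_s(v,v)\leq-\ell$. These two conditions define a convex subset of $T_pM$, so $U$ satisfies them too. As $U$ is also bounded, there is a uniform $\lambda>0$ such that each $v\in T_pM$ with $|v-U|\leq\lambda$ is future-directed and has $g_s(v,v)\leq-\ell/2$.

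In coordinates $v_s(p,q)=q-p+O(d(p,q)^2)$. Thus
$$v_s(p,q)=\zeta U+e,\qquad|e|\leq C_1(|\eta|+\zeta^2).$$
Decrease $\delta$ so that $C_1\delta\leq\lambda/2$. If $2C_1|\eta|<\lambda|\zeta|$, then $|e/\zeta|\leq\lambda$, which gives $Q_s\leq-\ell\zeta^2/2$ and $\zeta\theta\geq\sqrt{\ell/2}\,\zeta^2$. Otherwise $\zeta=O(|\eta|)$, and then $Q_s$, $\zeta\theta$ and $\zeta^2$ are all $O(\eta^2)$. $\square$

\smallskip

Fix $A>0$ with $\kappa A^2>C$, and consider the Euclidean ball
$$B_N=\{\xi\in V_N:\ N|\xi|^2\leq A^2\}.$$
For $\xi\in B_N$ put $t_0=0$ and $t_i=\xi_0+\dots+\xi_{i-1}$. Then $t_N=0$, $|t_i|\leq A$ and $|\xi_i|\leq A/\sqrt N$. For large $N$ we obtain a continuous map
$$W_N:Y\times\R\times B_N\to P_N,\qquad W_N(y,r,\xi)_i=w_y(i/N,\ r+t_i).$$
Apply Lemma \ref{l2} to each edge, with $\eta=1/N$ and $\zeta=\xi_i$, and note that $\langle\Theta,\xi\rangle=\sum_i\theta_i\xi_i$. This gives
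$$S_s\circ W_N\leq C-\kappa N|\xi|^2,\qquad N\langle\Theta\circ W_N,\xi\rangle\geq\kappa N|\xi|^2-C .$$
Hence, with $C$ independent of $N$ and of $s\in I$,
\begin{equation}\label{eW}
\begin{array}{ll}
S_s\circ W_N\leq C&\mbox{everywhere,}\\[2pt]
S_s\circ W_N<0\ \mbox{ and }\ \langle\Theta\circ W_N,\xi\rangle>0\quad&\mbox{if }\xi\in\partial B_N .
\end{array}
\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{t1}.} Fix a free homotopy class $\alpha$. A reversing cylinder of $g_s$ remains one when $s$ decreases. So, apart from at most one point, the set of parameters for which $\alpha$ has a reversing cylinder is a countable union of intervals $I=[s_0,s_1]$ such that $g_{s_1}$ has one. It is enough to treat one such interval, with cylinder $h$ and any $s_-<s_0$ in $J$.

Put $\gamma_0=h(\cdot,0)$ and $\gamma_1=h(\cdot,1)$. Reversing the time orientation or the parameter $\tau$ does not affect the conclusion. So we may assume that $\partial_rh$ and $\gamma_1$ are future-directed. We check the hypotheses of Proposition \ref{p1} in three steps.

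\smallskip
{\em Step 1: the map $\Phi_N$.} Extend $h$ to an admissible map, with $Y$ a point, by
$$
w(\tau,r)=\begin{cases}
\gamma_1(\tau+r-1)&\mbox{if }r\geq1,\\
h(\tau,r)&\mbox{if }0\leq r\leq1,\\
\gamma_0(\tau-r)&\mbox{if $r\leq0$ and $\gamma_0$ is a past-directed CTC,}\\
\Gamma(r)&\mbox{if $r\leq0$ and $\gamma_0$ is constant.}
\end{cases}
$$
Here $\Gamma$ is an integral curve of a future-directed $g_{s_1}$-timelike vector field, with $\Gamma(0)=\gamma_0$. Let $X_N=[-A,A+1]\times B_N$, let $\partial X_N$ be its boundary, and let $\Phi_N$ be the restriction of $W_N$. For large $N$ its loops lie in $\alpha$, because $X_N$ is connected and $\Phi_N(1,0)$ is inscribed in $\gamma_1$. Decrease $\rho$ so that $\rho^2<\mu\kappa$.

Since $|t_i|\leq A$, on the faces $r=A+1$ and $r=-A$ all the vertices lie on the single timelike curve $w(0,\cdot)$. Along this curve, the parameters of $x_i$ and $x_{i+1}$ differ by
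$$
\zeta_i=\begin{cases}
\xi_i+1/N&\mbox{if }r=A+1,\\
\xi_i-1/N&\mbox{if $r=-A$ and $\gamma_0$ is a CTC,}\\
\xi_i&\mbox{if $r=-A$ and $\gamma_0$ is constant.}
\end{cases}
$$
By Lemma \ref{l2} with $\eta=0$, on these faces $\theta_i$ has the sign of $\zeta_i$, and $S_s\leq-\kappa N\sum_i\zeta_i^2\leq0$. Together with (\ref{eW}), this proves hypothesis (a) with $b=C$. On the face $r=A+1$ we have $\sum_i\zeta_i=1$, so $S_s\leq-\kappa$, and (\ref{emon}) gives $E\geq\mu\kappa>\rho^2$ there.

\smallskip
{\em Step 2: a degree.} Define
$$\chi=\min\{\bar\theta,\ E-\rho^2\},\qquad F=(\chi,\Theta):P_N\to\R\times V_N .$$
We claim that $F(\Phi_N(r,\xi))\neq-\lambda\,(r,\xi)$ for all $(r,\xi)\in\partial X_N$ and $\lambda\geq0$. Equality would mean that $\chi=-\lambda r$ and $\bar\theta=\theta_i+\lambda\xi_i$ for all $i$, and it would imply $\langle\Theta,\xi\rangle\leq0$. There are four cases.
\begin{itemize}\itemsep 0pt
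\item $\xi\in\partial B_N$. This is excluded by (\ref{eW}).
\item $r=A+1$. Choose $i$ with $\xi_i\geq0$. Then $\theta_i>0$, so $\bar\theta>0$. Since $E>\rho^2$, we get $\chi>0\geq-\lambda r$.
\item $r=-A$ and $\gamma_0$ is a CTC. Choose $i$ with $\xi_i\leq0$. Then $\theta_i<0$, so $\chi\leq\bar\theta<0\leq-\lambda r$.
\item $r=-A$ and $\gamma_0$ is constant. Here $\langle\Theta,\xi\rangle>0$ unless $\xi=0$. For $\xi=0$ the polygon is constant, so $\chi=-\rho^2<0\leq-\lambda r$.
\end{itemize}
This proves the claim. Thus the linear homotopy from $F\circ\Phi_N$ to the inclusion $X_N\subset\R\times V_N$ has no zeros on $\partial X_N$. The origin is interior to $X_N$, so $F\circ\Phi_N$ has Brouwer degree one at $0$.

\smallskip
{\em Step 3: the lower bound.} Let $\Psi:X_N\to P_N$ be continuous and equal to $\Phi_N$ on $\partial X_N$. By Step 2, its image contains a polygon $x$ with $\Theta(x)=0$ and $\chi(x)=0$. So $\bar\theta\geq0$ and $E(x)\geq\rho^2$, with equality in at least one of the two. By Lemma \ref{l1}(3), the case $\bar\theta>0$, $E(x)=\rho^2$ cannot occur. Hence $\bar\theta=0$, and the same lemma gives $S_s(x)\geq\nu\rho^2$ for all $s\in I$. This is hypothesis (b) with $a=\nu\rho^2$. $\square$

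\begin{ejem}\label{ex1}{\rm
Let $(M,g)$ be any compact Lorentzian manifold with $n\geq3$. Let $T$ be any unit timelike vector field such that $T^\flat\wedge dT^\flat\neq0$ at some point. Then $T^\flat$ restricts to a contact form on a small three-dimensional submanifold, and by Darboux's theorem it reads $dz+x\,dy-y\,dx$ there. For small $\epsilon>0$ put
$$h(\tau,r)=(\epsilon r\cos2\pi\tau,\ \epsilon r\sin2\pi\tau,\ \epsilon r).$$
Then $T^\flat(\partial_rh)=\epsilon$ everywhere, and $T^\flat(\partial_\tau h)=2\pi\epsilon^2$ at $r=1$. So $h$ is a reversing cylinder of $g^c$ for all large $c$. By Theorem \ref{t1}, {\em $g^c$ has a contractible closed spacelike geodesic for almost every large $c$.}
}\end{ejem}

\section{The Lyusternik--Fet theorem}\label{s4}

\noindent{\it Proof of Theorem \ref{t2}.} Fix a free homotopy class $\alpha$. Suppose first that it contains CTCs of $g_s$ of both time orientations. Let $H(\tau,r)$ be a smooth homotopy between two of them, and let $u$ be a map which makes $g_s$ coherently vicious. For a positive integer $k$ put
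$$h(\tau,r)=u(H(\tau,r),\,kr).$$
This map has the same boundary loops as $H$. The vector $\partial_rh$ is the sum of a term bounded independently of $k$, and of $k$ times a vector in a fixed compact set of timelike vectors. So $h$ is a reversing cylinder for large $k$, and Theorem \ref{t1} gives the first half of (2). It also gives (1) for almost all those $s$ for which $g_s$ has a contractible CTC, since the reverse of this curve is contractible too.

It remains to consider the parameters for which $\alpha$ contains no CTC. This property persists when $s$ increases. So, discarding at most one parameter, we may work on an interval $I$ such that $\alpha$ contains no CTC of $g_{s_-}$. Then Lemma \ref{l1}(3) says that, for $s\in I$,
\begin{equation}\label{ezero}
\hat x\in\alpha,\ \ \Theta(x)=0\quad\Longrightarrow\quad S_s(x)\geq\nu E(x).
\end{equation}
Let now $u$ be a map which makes $g_{s_1}$ coherently vicious. Given a smooth family $f:Y\times S^1\to M$ of loops in $\alpha$, the map $w_y(\tau,r)=u(f(y,\tau),r)$ is admissible. Put
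$$X_N=Y\times B_N,\qquad\partial X_N=Y\times\partial B_N,\qquad\Phi_N(y,\xi)=W_N(y,0,\xi).$$
The polygon $\Phi_N(y,0)$ is inscribed in $f(y,\cdot)$, so for large $N$ the loops of $\Phi_N$ lie in $\alpha$. Hypothesis (a) of Proposition \ref{p1} follows from (\ref{eW}). We will choose $f$ so that (b) holds with $a=\nu\rho^2$.

Let $\Psi$ be homotopic to $\Phi_N$ relative to $\partial X_N$. By (\ref{eW}), $\Theta\circ\Psi$ and the projection $(y,\xi)\mapsto\xi$ are homotopic as maps of pairs
\begin{equation}\label{epair}
(X_N,\partial X_N)\to(V_N,V_N\setminus\{0\}).
\end{equation}

\smallskip
{\em Case 1: $\alpha$ is non-trivial.} Take for $Y$ a point, and for $f$ any smooth loop in $\alpha$. By (\ref{epair}), the image of $\Psi$ contains some $x$ with $\Theta(x)=0$. As $\hat x$ is not contractible, Lemma \ref{l1}(2) gives $E(x)>\rho^2$. So $S_s(x)\geq\nu\rho^2$ by (\ref{ezero}). This completes the proof of (2).

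\smallskip
{\em Case 2: $\alpha$ is trivial and $M$ is not aspherical.} Let $\Pi:\bar M\to M$ be the universal covering, and let $j\geq2$ be the least integer with $\pi_j(\bar M)\neq0$. By the Hurewicz theorem, some smooth map $S^j\to\bar M$ represents a non-zero class of $H_j(\bar M;\Z)$. Take $Y=S^{j-1}$ and precompose with a smooth map $Y\times S^1\to S^j$ of degree one. We obtain $\bar f:Y\times S^1\to\bar M$ with $\bar f_*[Y\times S^1]\neq0$, and we put $f=\Pi\circ\bar f$.

Consider the map
$$G:X_N\times S^1\to M,\qquad G(y,\xi,\tau)=\widehat{\Psi(y,\xi)}(\tau).$$
For large $N$ it is homotopic to $(y,\xi,\tau)\mapsto f(y,\tau)$: deform $\Psi$ into $\Phi_N$, contract $B_N$ to $0$, and use that the inscribed polygons are uniformly close to the loops of $f$. Hence $G$ has a lift $\bar G$ which is homotopic to $(y,\xi,\tau)\mapsto\bar f(y,\tau)$.

Assume that $\max S_s\circ\Psi<\nu\rho^2$. By (\ref{ezero}), all the zeros of $\Theta\circ\Psi$ lie in the open set ${\cal O}=\{E\circ\Psi<\rho^2\}$. Approximate $\Theta\circ\Psi$ uniformly by a smooth map having $0$ as a regular value. If the approximation is close enough, it lies in the same homotopy class of maps (\ref{epair}), and its zero set $Z$ lies in ${\cal O}\setminus\partial X_N$. Then $Z$ is a closed oriented manifold of dimension $j-1$, possibly disconnected. It is homologous to $Y\times\{0\}$ in $X_N$, since both are Poincar\'e dual to the pull-back of a generator of $H^{N-1}(V_N,V_N\setminus\{0\};\Z)$. Consequently,
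$$\bar G_*[Z\times S^1]=\bar f_*[Y\times S^1]\neq0 .$$
On the other hand, by Lemma \ref{l1}(2), each loop $G(z,\cdot)$ with $z\in Z$ stays within distance $2\rho$ of $G(z,0)$. Contract these loops radially to their initial points, and lift the homotopy. This deforms $\bar G|_{Z\times S^1}$ into a map which factors through $Z$. As $H_j(Z;\Z)=0$, we get $\bar G_*[Z\times S^1]=0$, a contradiction. So (b) holds, and (1) follows.

Finally, if $\pi_1(M)$ is finite, then $\bar M$ is a compact manifold, which cannot be contractible. So $M$ is not aspherical. $\square$

\section{Application to conformally stationary spacetimes and generic metrics}\label{s5}

Let $(M,g)$ and $K$ be as in Theorem \ref{t3}, with $K$ future-directed. We first recall the construction of \cite[Section 3]{Sa}. The field $K$ is a unit Killing field of $g^*=g/|g(K,K)|$. So its flow preserves $\omega=-g^*(K,\cdot)$ and the Riemannian metric $g_R=g^*+2\,\omega\otimes\omega$. The closure of this flow in the isometry group of $g_R$ is a torus ${\cal T}$. It preserves $g^*$ and $\omega$, and hence the cones of every $g^c$. Moreover, $K$ is a uniform limit of generators of circle subgroups of ${\cal T}$. Thus, for any metric which makes $K$ timelike, some $1$-periodic flow $\phi_t\in{\cal T}$ has a future-directed timelike generator $X$. Such a metric is coherently vicious, with $u(p,t)=\phi_t(p)$. The orbits of $\phi$ define a central element $z$ of $\pi_1(M)$.

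Put
$$c_0=\inf\{c>0:\ g^c\mbox{ has a contractible CTC}\},\qquad\inf\emptyset=\infty .$$
The cones of $g^c$ widen with $c$, so $g^c$ has a contractible CTC for every $c>c_0$. If $\pi_1(M)$ is finite, an iterate of any CTC is contractible, and so $c_0=0$.

We will use the following theorem of Galloway \cite{Ga1}. In a compact Lorentzian manifold, consider a class of CTCs under free homotopy through CTCs. If the lengths of its curves are bounded for some Lorentzian metric with strictly wider cones, then the class contains a closed timelike geodesic. In particular, it suffices that their Riemannian lengths be bounded.

\begin{lema}\label{l3}
Let $g'$ be a Lorentzian metric for which $K$ is timelike, and whose causal vectors are causal for some $g^c$ with $c<c_0$. Then $g'$ has a closed timelike geodesic.
\end{lema}
\dem Choose $\phi$ and $X$ as above for $g'$, and fix $c'\in(c,c_0)$. Let $\gamma:[0,L]\to M$ be a future-directed CTC of $g'$, freely homotopic to the orbits of $\phi$ and parametrized by $g_R$-arclength. Since $z$ is central, the loop $t\mapsto\phi_{-t/L}(\gamma(t))$ is contractible. Its velocity is $d\phi_{-t/L}(\gamma'-X/L)$. The $g_R$-unit vectors which are causal for $g^c$ form a compact set of $g^{c'}$-timelike vectors. So, if $L$ exceeded a constant independent of $\gamma$, this loop would be a contractible CTC of $g^{c'}$, against $c'<c_0$. Hence $L$ is bounded, and Galloway's theorem applies to the class of the orbits. $\square$

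\medskip
\noindent{\it Proof of Theorem \ref{t3}.} Part (1) is Lemma \ref{l3} with $g'=g^c$.

For (2), let $c>c_0$. Choose $\phi$ for $g^c$, and a contractible future-directed CTC $\gamma:S^1\to M$ of $g^c$. For a large integer $m$, the loop $t\mapsto\phi_{-t/m}(\gamma(t))$, $0\leq t\leq m$, is a future-directed CTC which represents $z^{-1}$. If $\beta:S^1\to M$ is any smooth loop based at $\gamma(0)$ and $k$ is a large integer, then $t\mapsto\phi_{kt}(\beta(t))$ is a future-directed CTC which represents $[\beta]z^k$. Following it by $k$ copies of the former loop, we obtain a future-directed CTC in the class of $\beta$. The same argument for $\beta^{-1}$ gives a past-directed one. So every class contains CTCs of both time orientations, and Theorem \ref{t2}(2) applies to the family $s\,g^{1/s}$.

For the last assertion, take $|s|$ so small that $K$ is $g_s$-timelike; then $g_s$ is coherently vicious. Recall that $g=g^1$. If $c_0>1$, Lemma \ref{l3} applies to $g_s$ for all small $|s|$. If $c_0<1$, then $g$ and all nearby metrics have a contractible CTC, and Theorem \ref{t2}(2) applies. Suppose $c_0=1$. For $s>0$, the causal vectors of $g_s$ are $g$-timelike, hence causal for some $g^c$ with $c<1$, and Lemma \ref{l3} applies. For $s<0$, the causal vectors of some $g^c$ with $c>1$ are $g_s$-timelike. Then $g_s$ has a contractible CTC, and Theorem \ref{t2}(2) applies again. $\square$

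\medskip
\noindent{\it Proof of Corollary \ref{c1}.} The conditions defining ${\cal U}$ ask that a compact set of vectors be timelike, so they are $C^0$-open. A closed spacelike geodesic is {\em nondegenerate} if it has no non-zero periodic normal Jacobi field, that is, if $1$ is not an eigenvalue of its linearized Poincar\'e map. By the implicit function theorem, such a geodesic persists under $C^2$-small changes of the metric. This proves openness.

Theorems \ref{t1} and \ref{t2}, applied to the families $g+s\,g_R$, show that the metrics with a closed spacelike geodesic are $C^\infty$-dense in ${\cal U}$. Let $g$ be one of them, and let $\gamma$ be a prime closed spacelike geodesic of unit speed. We make $\gamma$ nondegenerate by a standard local perturbation (compare \cite{BJP}).

The curve $\gamma$ has finitely many self-intersections. So there is a chart $(x^1,\dots,x^n)$ which meets it only in a segment of the $x^1$-axis. Let $f=\beta\sum_{i\geq2}(x^i)^2$, where $\beta\geq0$ has compact support in the chart and is positive somewhere on the segment. As $f$ and $df$ vanish along $\gamma$, this curve is a geodesic of $(1+\lambda f)g$ for small $\lambda$. Its Jacobi equation for this metric is
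$$V''+R(V,\gamma')\gamma'=\frac{\lambda}{2}\,\nabla_V\nabla f ,$$
where $R$ and $\nabla$ refer to $g$.

Suppose that there are non-zero periodic normal solutions $V_k$ for non-zero values $\lambda_k\to0$. After normalizing their initial data, a subsequence converges to a non-zero periodic normal Jacobi field $V$ of $g$. Pair the equation for $V_k$ with $V$ and integrate by parts. This gives $\int{\rm Hess}f(V_k,V)=0$, and in the limit $\int{\rm Hess}f(V,V)=0$. Along $\gamma$ we have ${\rm Hess}f=2\beta\sum_{i\geq2}(dx^i)^2$. So $V$ is tangent to $\gamma$ on an interval. Being also normal, it vanishes there, and hence everywhere, a contradiction. Thus $\gamma$ is nondegenerate for all small $\lambda\neq0$. $\square$

\begin{rema}{\rm
(1) The word ``almost'' cannot be deleted from Theorem \ref{t2}(2). On $\R^2/\Z^2$ with the metrics $-c^2dt^2+dx^2$, the class $(1,1)$ contains no CTC for $c=1$, and all its closed geodesics are then lightlike. We do not know whether it can be deleted from Theorems \ref{t1} and \ref{t2}(1). The proof of Proposition \ref{p1} shows that a parameter $s$ can be exceptional only if the lower right derivatives of the functions $m_N$ at $s$ tend to infinity with $N$.

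(2) Our results do not cover all compact Lorentzian manifolds, since a metric may have no reversing cylinder and fail to be coherently vicious. We leave open whether, on an arbitrary compact manifold, almost every member of every increasing family has a closed geodesic, and whether every simply connected compact Lorentzian manifold has one.
}\end{rema}

\end{document}
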